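\documentclass[twocolumn,prb,amsmath,amssymb,aps]{revtex4}

\begin{document}

\title{Flux-odd thermopower of an Aharonov-Bohm interferometer with an interacting quantum dot, and its optimal bound}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The linear thermoelectric response of a closed two-terminal Aharonov-Bohm (AB) interferometer containing an Anderson dot is derived for any ring, interaction strength and temperature. In addition to the Landauer term it contains a collision term. This term makes the thermopower $S$ different for opposite AB phases $\pm\phi$, although no probe, phonon bath or superconductor is present. In the Kondo regime, the conductance times $S(\phi)-S(-\phi)$ varies as $T^5/T_K^2$ far below the Kondo temperature $T_K$ and as $T^3/\ln^4(T/T_K)$ far above it. Both coefficients are found exactly. For all parameters we prove $[S(\phi)-S(-\phi)]^2\le 2\mathcal{L}$, where $\mathcal{L}$ is the Lorenz number, and we construct interferometers that approach equality. The efficiency at maximum power therefore has the least upper bound $2/3$ of the Carnot value, while any Landauer formula limits it to $1/2$.
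\end{abstract}

\maketitle

\section{Introduction}

A coherent ring responds to the magnetic flux it encloses, but symmetry restricts what a two-terminal measurement can see. The linear conductance must be even in the Aharonov-Bohm (AB) phase $\phi$,\cite{buttiker} and this phase rigidity is observed in rings containing a quantum dot.\cite{yacoby} The thermopower is less restricted. The Onsager relations connect $S(\phi)$ to the Peltier coefficient at $-\phi$, and do not require $S(\phi)=S(-\phi)$.

A dot in the Kondo regime adds a many-body resonance which interferes with the direct path.\cite{bulka,hofstetter} Kim and Hershfield\cite{KH1,KH2} showed that the flux then controls the size and sign of the thermopower. They used a Landauer formula with a transmission probability even in $\phi$, so their thermopower is even too. Numerical renormalization group work on the thermopower of a single dot also starts from a Landauer formula.\cite{costi} Komijani, Yoshii and Affleck\cite{KYA} and Shi and Komijani\cite{SK} found that the electric conductance of a Kondo ring contains a further, connected four-point term. They evaluated it perturbatively and showed when it can be eliminated approximately.

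A thermopower that is not even in the field is known in conductors coupled to a probe,\cite{SBCP,SS} to phonons\cite{EA} or to a superconductor.\cite{JW} It is of interest because it can raise the efficiency at maximum power above the Curzon-Ahlborn value $\eta_C/2$, where $\eta_C$ is the Carnot efficiency.\cite{BSC} Write $\Delta S=S(\phi)-S(-\phi)$ and let $\mathcal{L}$ be the Lorenz number. The second law gives $(\Delta S)^2\le4\mathcal{L}$. For noninteracting conductors with $n$ terminals, $n-2$ of them probes, Brandner, Saito and Seifert\cite{BSS} ($n=3$) and Brandner and Seifert\cite{BS} (any $n$) replaced the constant 4 by $4\cos^2(\pi/n)$. Their argument does not apply to interacting electrons. Saito \textit{et al.}\cite{SBCP} asked whether interactions alone can produce an asymmetry. A later study of classical interacting gases found none.\cite{luo}

In this paper we answer that question for the AB interferometer with an embedded dot, and determine how large the asymmetry can be. The mechanism is simple. Of the electrons that reach the dot at energy $\epsilon$, a fraction $a(\epsilon)$ comes from the left lead. Of those that leave it, a fraction $b(\epsilon)$ goes to the left lead. Reversing the flux exchanges $a$ and $b$. Collisions on the dot move electrons between energies, so they combine $a$ at one energy with $b$ at another, and the exchange becomes observable.

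We obtain the resulting $\Delta S$ for a Kondo dot in terms of one universal function of $T/T_K$, whose two asymptotes we calculate exactly. Our main result is
\begin{equation}
[S(\phi)-S(-\phi)]^2\le 2\mathcal{L},
\label{main}
\end{equation}
for every ring, interaction strength and temperature $T>0$. The constant 2 cannot be lowered. It is twice the constant for a single probe and equals that for two probes.

Section~\ref{model} defines the model and gives the exact currents. The two inequalities behind Eq.~(\ref{main}) are established in Sec.~\ref{collision}. Section~\ref{results} contains the results and Sec.~\ref{summary} a summary. The longer derivations are in the appendices.

\section{\label{model}Model and Formalism}

We set $\hbar=k_B=1$, measure energies from the Fermi level, and denote the electron charge by $-e$. By the ring we mean all that remains when the dot is removed. It consists of leads $L$ and $R$, each with any finite number of channels, joined by an arbitrary noninteracting conductor. It conserves the spin $\sigma$ but may act differently on the two spin directions.

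Let $c_\sigma(\epsilon)$ be the column of annihilation operators of the incoming scattering states of the ring, normalized to $\delta(\epsilon-\epsilon')$, and let $\mathcal{S}_\sigma(\epsilon)$ be its unitary scattering matrix. At each energy the dot couples to one combination $\psi_\sigma=u_\sigma^\dagger c_\sigma$, where $u_\sigma(\epsilon)$ is a unit vector. This is the screening channel of Refs.~\onlinecite{KYA,SK}. The Hamiltonian is
\begin{align}
H&=H_d+\sum_\sigma\int d\epsilon\Big[\epsilon\,c_\sigma^\dagger c_\sigma
+\sqrt{\Gamma_\sigma/\pi}\,(\psi_\sigma^\dagger d_\sigma+\mathrm{H.c.})\Big],\nonumber\\
H_d&=\sum_\sigma\epsilon_\sigma n_\sigma+Un_\uparrow n_\downarrow ,
\label{ham}
\end{align}
with hybridization $\Gamma_\sigma(\epsilon)\ge0$. Bound states of the ring, if any, are included in $H_d$, with phases chosen to make their hopping amplitudes to the dot real. The part of $H$ that involves $\psi$ and the dot is then \emph{real at every flux}. We call it the one-channel model. Equation~(\ref{main}) holds for any finite real $H_d$ that conserves the number of electrons of each spin.

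We make the usual assumptions of transport theory. A steady state is reached, its linear response is given by the Kubo formula, and the equilibrium state far from the dot is that of free electrons. We take $\sqrt{\Gamma}$ to be smooth and treat band edges as limits. Spin indices are omitted where possible.

Let $P$ project on the channels of lead $L$, and put $Q=\mathcal{S}^\dagger P\mathcal{S}$. The two fractions described in the Introduction are
\begin{equation}
a(\epsilon)=u^\dagger Pu,\qquad b(\epsilon)=u^\dagger Qu .
\end{equation}
The reversal $\phi\to-\phi$ means complex conjugation of all hopping amplitudes. It exchanges incoming and outgoing waves, so that $\mathcal{S}\to\mathcal{S}^T$ and $u\to(\mathcal{S}u)^*$. Hence it exchanges $a$ and $b$, and leaves $u^\dagger PQu$ and the one-channel model unchanged.

If the leads have Fermi functions $f_L$ and $f_R$, the incoming distribution in the screening channel is
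\begin{equation}
F=f_R+a\,(f_L-f_R).
\end{equation}
The Green's functions $G_d^r$ and $G_d^<$ of the dot are those of the one-channel model with this distribution. We use the convention $G_d^<(t,t')=i\langle d^\dagger(t')d(t)\rangle$. The screening channel loses electrons at the net rate $j(\epsilon)d\epsilon/2\pi$, where
\begin{equation}
j=-2\Gamma\left[2F\,\mathrm{Im}\,G_d^r+\mathrm{Im}\,G_d^<\right].
\label{jdef}
\end{equation}
As shown in Appendix~\ref{appcur}, the particle current $J_0$ and the heat current $J_1$ out of lead $L$ are
\begin{align}
J_m&=\sum_\sigma\int\frac{d\epsilon}{2\pi}(\epsilon-\mu_L)^m
\left[\mathcal{T}\,(f_L-f_R)+b\,j\right],\label{current}\\
\mathcal{T}&=\mathcal{T}_0-\mathrm{Im}[ZG_d^r],\label{trans}
\end{align}
with $\mathcal{T}_0=\mathrm{Tr}\,P(1-Q)$ and $Z=4\Gamma(u^\dagger PQu-ab)$.

The first term of Eq.~(\ref{current}) is the Landauer formula of Ref.~\onlinecite{KH2}. It was obtained there by imposing current conservation at each energy, which amounts to $j=0$. With interactions, only the integrals of $j$ and $\epsilon j$ vanish. The second term therefore drops out when $b$ is constant, as in the wide-band limit,\cite{MW} but not in general.

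For the linear response about the Fermi function $f$, we introduce the scalar product
\begin{equation}
\langle Y,X\rangle=\sum_\sigma\int d\epsilon\,(-f')\,Y_\sigma(\epsilon)X_\sigma(\epsilon)
\end{equation}
of real functions. The \emph{collision operator} $C$ is the exact linear response of the one-channel model,
\begin{equation}
F=f+(-f')X\quad\Longrightarrow\quad j=(-f')\,CX .
\end{equation}
Take $f_R=f$ and $f_L-f_R=(-f')X$ with $X=\delta\mu+\epsilon\,\delta T/T$. Then $F=f+(-f')aX$, and Eq.~(\ref{current}) gives $J_m=I_{m0}\,\delta\mu+I_{m1}\,\delta T/T$. Here $I_{mn}=I(\epsilon^m,\epsilon^n)$ and
\begin{equation}
2\pi I(Y,X)=\langle Y,\mathcal{T}X\rangle+\langle bY,C\,aX\rangle ,
\label{onsager}
\end{equation}
with $\mathcal{T}$ taken in equilibrium. The electric conductance, thermopower, thermal conductance and Lorenz number are
\begin{gather}
G=e^2I_{00},\qquad S=-\frac{I_{01}}{eTI_{00}},\nonumber\\
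\kappa=\frac{I_{00}I_{11}-I_{01}I_{10}}{TI_{00}},\qquad
\mathcal{L}=\frac{\kappa}{TG}.
\label{coeff}
\end{gather}

\section{\label{collision}Collision operator and transmission probability}

The operator $C$ includes all vertex corrections and is not known in closed form. We need only three of its properties,
\begin{subequations}
\begin{gather}
\langle Y,CX\rangle=\langle X,CY\rangle,\label{sym}\\
C1=C\epsilon=0,\label{ker}\\
0\le\langle X,CX\rangle\le2\langle X,X\rangle .\label{norm}
\end{gather}
\end{subequations}

Put $N_X=\sum_\sigma\int d\epsilon\,X\psi^\dagger\psi$. The distribution $f+(-f')X$ is prepared by the Gibbs state of $H-N_X$. The Kubo formula then reads
\begin{equation}
\langle Y,CX\rangle=\frac{2\pi}{T}\int_0^\infty dt\,\big(\dot N_Y(t);\dot N_X\big),
\end{equation}
where $(\,\cdot\,;\cdot\,)$ is the canonical correlation. Complex conjugation leaves the one-channel model and $N_X$ invariant, and reverses $\dot N_X$. Therefore $(\dot N_Y(t);\dot N_X)=(\dot N_Y(-t);\dot N_X)=(\dot N_X(t);\dot N_Y)$, which proves Eq.~(\ref{sym}). For $X=1$ or $X=\epsilon$, $F$ is again a Fermi function to first order, so $j=0$. This proves Eq.~(\ref{ker}).

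The fluctuation-dissipation theorem at zero frequency gives
\begin{equation}
\langle X,CX\rangle=\frac{\pi}{T}\lim_{t\to\infty}\frac1t\,
\mathrm{Var}\left[N_X(t)-N_X(0)\right],
\label{var}
\end{equation}
so $C\ge0$. The change of $N_X$ is the difference between the amounts carried out of and into the dot. Each amount fluctuates as in a free gas, and the variance of their difference is at most four times that of either. This yields the upper bound in Eq.~(\ref{norm}); the proof is given in Appendix~\ref{appnorm}.

The second inequality concerns the Landauer term:
\begin{equation}
\mathcal{T}(\epsilon)\ge[a(\epsilon)-b(\epsilon)]^2 .
\label{tmin}
\end{equation}
To prove it, let $s=1-2i\Gamma G_d^r$. The self-energy of the dot obeys $\mathrm{Im}\,\Sigma^r\le-\Gamma$, so
$|s|^2=1+4\Gamma|G_d^r|^2(\Gamma+\mathrm{Im}\,\Sigma^r)\le1$. Equation~(\ref{trans}) becomes
\begin{equation}
\mathcal{T}=\mathcal{T}_0+2\,\mathrm{Re}\left[(1-s)(u^\dagger PQu-ab)\right].
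\end{equation}
This is affine in $s$, so it suffices to consider $|s|=1$. Then $V=1+(s-1)uu^\dagger$ is unitary, and $Q'=V^\dagger QV$ is a projector of the same rank as $P$, with $u^\dagger Q'u=b$. Using $|1-s|^2=2\,\mathrm{Re}(1-s)$ one finds
\begin{equation}
\mathcal{T}=\mathrm{Tr}\,P(1-Q')=\tfrac12\mathrm{Tr}(P-Q')^2 .
\end{equation}
The nonzero eigenvalues of a difference of two projectors of equal rank come in pairs of opposite sign. Hence $\mathcal{T}\ge\|P-Q'\|^2\ge[u^\dagger(P-Q')u]^2$, which is Eq.~(\ref{tmin}).

\section{\label{results}Results}

{\it Flux-odd thermopower}, $\Delta S$.
Flux reversal leaves $\mathcal{T}$ and $C$ unchanged and exchanges $a$ and $b$. Equations (\ref{onsager}) and (\ref{sym}) thus give the Onsager relation $I_{mn}(-\phi)=I_{nm}(\phi)$. It follows that $G$, $\kappa$ and $\mathcal{L}$ are even in $\phi$, whereas
\begin{equation}
\Delta S=-\frac{e}{2\pi TG}\left[\langle b,C\,a\epsilon\rangle-\langle b\epsilon,Ca\rangle\right].
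\label{odd}
\end{equation}
This vanishes for $U=0$, where $C=0$. By Eqs.~(\ref{sym}) and (\ref{ker}), it also vanishes whenever the functions $1$, $a$ and $b$ are linearly dependent.

Suppose that the ring is independent of spin and that $a$ and $b$ vary on an energy scale $E\gg T$. Expand them about $\epsilon=0$. Constant and linear terms drop out on both sides of $C$, and to leading order in $T/E$
\begin{gather}
\Delta S=-\frac{G_0}{G}\,\frac{W\Lambda(T)}{4eT},\label{factor}\\
W=(a'b''-a''b')_{\epsilon=0},\qquad \Lambda=\langle\epsilon^2,C\epsilon^2\rangle .\nonumber
\end{gather}
Here $G_0=2e^2/h$. The factor $W$ is a property of the noninteracting ring, and $\Lambda$ is a property of the one-channel model.

The factor $W$ is nonzero already in the model of Ref.~\onlinecite{KH2}. That model has Lorentzian leads of width $D$, a dimensionless direct tunneling $\gamma$, and dot couplings $\Gamma_{L,R}$. Put $\delta=(\Gamma_L-\Gamma_R)/(\Gamma_L+\Gamma_R)$, $g=1-\delta^2$ and $x=\epsilon/D$. The weight of $f_L$ in its lesser self-energy is
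\begin{equation}
a=\frac{1+\delta}{2}-\frac{\delta\gamma+\sqrt{\gamma g}\,(\delta\,x\cos\phi+\sin\phi)}
{x^2+2\sqrt{\gamma g}\,x\cos\phi+1+\gamma},
\end{equation}
and $b(\phi)=a(-\phi)$. Differentiation gives
\begin{equation}
W=\frac{2\gamma g\,\delta\,\sin2\phi}{(1+\gamma)^3D^3}.
\end{equation}
For $T\ll D$ the effect is too small to change the curves of Ref.~\onlinecite{KH2}. It grows as $E^{-3}$ when $E$ is reduced, for example by long arms or by resonances in the ring.

{\it Kondo regime}, $\Lambda(T)$.
In the scaling limit $T,T_K\ll E,U,|\epsilon_\sigma|,|\epsilon_\sigma+U|$, with $\epsilon_\uparrow=\epsilon_\downarrow$, the ratio $\Lambda/T^4$ is a universal function of $T/T_K$. Appendix~\ref{appkondo} shows that
\begin{equation}
\Lambda=\frac{\pi}{T}\int_{-\infty}^{\infty}d\omega\,
\frac{\omega^3\chi''(\omega)}{\sinh^2(\omega/2T)},
\label{lambda}
\end{equation}
where $\chi''$ is the absorptive susceptibility of the energy stored at the impurity. The same function gives the impurity specific heat through the sum rule of Friedan and Konechny,\cite{FK}
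\begin{equation}
c_{\rm imp}=4\pi T\int_{-\infty}^{\infty}d\omega\,
\frac{\chi''(\omega)}{\omega(\omega^2+4\pi^2T^2)} .
\label{sumrule}
\end{equation}
Since $\chi''/\omega\ge0$ and $c_{\rm imp}>0$, we have $\Lambda>0$. Thus $\Delta S$ keeps the sign of $-W$ through the whole crossover.

With $T_K$ defined by the zero-temperature spin susceptibility $1/4T_K$, the two limits are
\begin{equation}
\Delta S=-\frac{G_0W}{eG}\times
\begin{cases}
\dfrac{8\pi^8}{105}\,\dfrac{T^5}{T_K^2}, & T\ll T_K,\\[3mm]
\dfrac{\pi^6}{5}\,\dfrac{T^3}{\ln^4(T/T_K)}, & T\gg T_K .
\end{cases}
\label{asympt}
\end{equation}
This gives an affirmative answer to the question of Ref.~\onlinecite{SBCP} in a spin-symmetric model with purely electronic interactions.

{\it Bound by the Lorenz number}, $\mathcal{L}$.
We now drop all restrictions on the ring and the dot. As in Ref.~\onlinecite{BS}, we compare the antisymmetric part $I_a$ of the form $I$ with its symmetric part $I_s$. Put $a_\pm=(a\pm b)/2$ and $|X|_C^2=\langle X,CX\rangle$. Equations (\ref{onsager}) and (\ref{sym}) give
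\begin{align}
2\pi I_s(X,X)&=\langle X,\mathcal{T}X\rangle+|a_+X|_C^2-|a_-X|_C^2,\nonumber\\
2\pi I_a(Y,X)&=\langle a_+Y,Ca_-X\rangle-\langle a_-Y,Ca_+X\rangle .
\end{align}
By Eqs.~(\ref{tmin}) and (\ref{norm}),
\begin{equation}
\langle X,\mathcal{T}X\rangle\ge4\langle a_-X,a_-X\rangle\ge2|a_-X|_C^2 .
\end{equation}
Hence $2\pi I_s(X,X)\ge|a_+X|_C^2+|a_-X|_C^2$. Because $C\ge0$, the Cauchy-Schwarz inequality gives
\begin{align}
2\pi|I_a(Y,X)|&\le|a_+Y|_C|a_-X|_C+|a_-Y|_C|a_+X|_C\nonumber\\
&\le2\pi\sqrt{I_s(Y,Y)\,I_s(X,X)} .
\end{align}
Take $Y=1$ and $X=\epsilon-\epsilon_0$. The left side does not depend on $\epsilon_0$. Minimizing the right side over $\epsilon_0$ yields $(I_{01}-I_{10})^2\le4I_{00}I_{11}-(I_{01}+I_{10})^2$, or
\begin{equation}
I_{01}^2+I_{10}^2\le2I_{00}I_{11}.
\label{bound}
\end{equation}
Subtracting $2I_{01}I_{10}$ and dividing by $(eTI_{00})^2$ proves Eq.~(\ref{main}).

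{\it Optimality}.
For any two different energies $e_1$ and $e_2$, Appendix~\ref{appopt} constructs a family of models (\ref{ham}) in which, up to a positive factor,
\begin{equation}
\begin{pmatrix}I_{00}&I_{01}\\ I_{10}&I_{11}\end{pmatrix}
\longrightarrow
\begin{pmatrix}1&e_2\\ e_1&\tfrac12(e_1^2+e_2^2)\end{pmatrix}.
\label{extremal}
\end{equation}
This matrix turns Eq.~(\ref{bound}) into an equality, with $S(\phi)=-e_2/eT$ and $S(-\phi)=-e_1/eT$ prescribed independently.

One can also increase $I_{11}$ alone. It suffices to open an elastic transmission window at an energy $e_3\to\infty$, with thermal weight proportional to $e_3^{-2}$. Equation~(\ref{main}) therefore describes exactly the closure of the set of values that $S(\phi)$, $S(-\phi)$ and $\mathcal{L}$ can take together.

{\it Efficiency}, $\eta$.
Operate the interferometer as a heat engine at a fraction $v$ of its stopping voltage, so that $\delta\mu=-v\,\eta_CI_{01}/I_{00}$ with $\eta_C=\delta T/T$ and $0<v<1$. The power $-\delta\mu J_0$ is $4v(1-v)$ times its maximum. With $r=I_{10}/I_{01}$, Eq.~(\ref{bound}) gives
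\begin{equation}
\frac{\eta}{\eta_C}=\frac{v(1-v)I_{01}^2}{I_{00}I_{11}-vI_{01}I_{10}}
\le\frac{2v(1-v)}{1+r^2-2vr}\le\frac{2v}{1+v}.
\label{eff}
\end{equation}
Both inequalities become equalities for the matrix (\ref{extremal}) with $e_1=ve_2$. At maximum power $v=1/2$, and the least upper bound is
\begin{equation}
\eta^*=\tfrac23\,\eta_C .
\end{equation}
The corresponding bounds are $\eta_C/2$ for a Landauer formula and $4\eta_C/7$ for a noninteracting conductor with one probe.\cite{BSS} Approaching $\eta_C$ requires $v\to1$. Carnot efficiency at finite power, which the second law permits,\cite{BSC} is thus excluded at every interaction strength, as it is for probe models.\cite{BS}

{\it A three-site ring}.
The optimal device uses ideal energy filters, but a large asymmetry occurs in a simpler geometry. Appendix~\ref{apptri} treats a triangle of three levels, one of which is the spin-up level of the dot, with weak spin-selective contacts. In the limit described there,
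\begin{equation}
\begin{pmatrix}I_{00}&I_{01}\\ I_{10}&I_{11}\end{pmatrix}\propto
\begin{pmatrix}1&\bar\epsilon+\rho U/2\\ \bar\epsilon-\rho U/2&\bar\epsilon^{\,2}+3U^2/4\end{pmatrix},
\label{triangle}
\end{equation}
where $\bar\epsilon=\epsilon_\uparrow+U/2$, and $\rho=\pm\sqrt{3/8}$ for the two directions of the flux.

Here $(\Delta S)^2=4\mathcal{L}/9$. At $\bar\epsilon=0$ the thermopower reverses exactly with the flux. At $\bar\epsilon=\rho U/2$ there is a Seebeck effect and no Peltier effect. At $\bar\epsilon=17\rho U/2$ the efficiency at maximum power is $9\eta_C/17$, above the Curzon-Ahlborn value.

\section{\label{summary}Summary and Conclusion}

The thermoelectric coefficients of an AB interferometer with an interacting dot are the sum of a Landauer term and a collision term. The collision term breaks the phase rigidity of the thermopower in linear response. For a Kondo dot, the flux-odd part measures the energy fluctuations of the impurity and follows Eq.~(\ref{asympt}). For any dot of the form (\ref{ham}) it obeys $(\Delta S)^2\le2\mathcal{L}$. This bound is optimal and fixes the best efficiency at every relative power.

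Some limits of these results should be noted. Between its two asymptotes, $\Lambda(T)$ is given by Eq.~(\ref{lambda}) but has not been evaluated. Equality in the bound is approached with narrow bands, hence at small absolute power, in a spin-selective ring with one trapped electron. We have not determined whether spin symmetry lowers the constant 2. Finally, the proof uses the fact that the interacting region is attached through one orbital and encloses no flux. Rings with an interacting dot in each arm require a separate analysis.

\appendix

\section{\label{appcur}Derivation of equation (\ref{current})}

Consider one spin direction. For a Hermitian matrix $M(\epsilon)$, let $O_M=\int d\epsilon\,c^\dagger Mc$, and put $\mathbf{v}=\sqrt{\Gamma/\pi}\,u$. The equation of motion $i\dot c=\epsilon c+\mathbf{v}d$ gives
\begin{equation}
\langle\dot O_M\rangle=-2\,\mathrm{Re}\int d\epsilon\sum_k(M\mathbf{v})_k\;i\langle c_k^\dagger d\rangle .
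\end{equation}
The incoming occupation matrix is $n=f_R+(f_L-f_R)P$. Since the ring is noninteracting, Dyson's equation and the Langreth rules give\cite{MW}
\begin{equation}
i\langle c_k^\dagger(\epsilon)d\rangle=iG_d^r(\epsilon)(\mathbf{v}^\dagger n)_k
+\mathbf{v}_k^*\int\frac{d\omega}{2\pi}\frac{G_d^<(\omega)}{\omega-\epsilon-i0}.
\end{equation}
The function $G_d^<$ is imaginary, so the real part of the last integral is $-\mathrm{Im}\,G_d^<(\epsilon)/2$. Therefore
\begin{equation}
\langle\dot O_M\rangle=\int\frac{d\epsilon}{2\pi}\,2\Gamma
\left[2\,\mathrm{Im}(G_d^r\,u^\dagger nMu)+u^\dagger Mu\,\mathrm{Im}\,G_d^<\right].
\label{odot}
\end{equation}
For a scalar $M$ this equals $-\int Mj\,d\epsilon/2\pi$, which confirms the meaning of Eq.~(\ref{jdef}).

The current out of lead $L$, weighted with a function $Y(\epsilon)$, is the incoming flux minus the outgoing flux. Without the dot it is $\int Y\mathcal{T}_0(f_L-f_R)\,d\epsilon/2\pi$. The dot leaves the incoming flux unchanged. It adds $\langle\dot O_{YQ}\rangle$ to the outgoing flux, because $Q$ selects the states that leave through $L$. Now
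\begin{equation}
u^\dagger nQu=bF+(u^\dagger PQu-ab)(f_L-f_R),
\end{equation}
so Eq.~(\ref{odot}) gives
\begin{equation}
\langle\dot O_{YQ}\rangle=\int\frac{d\epsilon}{2\pi}\,Y
\left[\mathrm{Im}(ZG_d^r)(f_L-f_R)-bj\right].
\end{equation}
Subtracting this, with $Y=(\epsilon-\mu_L)^m$, proves Eq.~(\ref{current}).

\section{\label{appnorm}Upper bound on the collision operator}

It suffices to take $X$ smooth and of compact support. Sums over spin are implied. Put $w=\sqrt{\Gamma/\pi}$ and $w_s=e^{i\epsilon s}w$. The Fourier variable $\tau$ conjugate to $\epsilon$ is the time at which a free wave reaches the dot, and $w_s$ is concentrated near $\tau=s$.

Let $\Pi$ project on $0<\tau<t$, and put $M=\Pi X\Pi$. Let $A(s)$ be the Heisenberg operator, at time $s$, of the one-body observable $e^{-i\epsilon s}Me^{i\epsilon s}$. The free motion cancels in its derivative:
\begin{equation}
\frac{dA}{ds}=-i\,\psi^\dagger[e^{-i\epsilon s}Mw_s]\,d+\mathrm{H.c.}
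\end{equation}
Here $\psi^\dagger[\varphi]=\int\varphi\,\psi^\dagger d\epsilon$ has operator norm $\|\varphi\|_2$. The same equation with $X$ in place of $M$ gives $dN_X/ds$. Since $X-M=(1-\Pi)X+\Pi X(1-\Pi)$,
\begin{align}
&\|N_X(t)-N_X(0)-A(t)+A(0)\|\nonumber\\
&\ \le2\int_0^t ds\left[\|(1-\Pi)Xw_s\|_2+\|X\|_\infty\|(1-\Pi)w_s\|_2\right].
\end{align}
Similarly, for $s_0<0$,
\begin{equation}
\|A(0)-A(s_0)\|\le2\|X\|_\infty\int_{-\infty}^0ds\,\|\Pi w_s\|_2 .
\end{equation}
The integrands are tails of the Fourier transforms of the smooth functions $w$ and $Xw$. Both right sides are therefore bounded uniformly in $t$ and $s_0$.

As $s_0\to-\infty$, $A(s_0)$ involves only waves far from the dot. Its equilibrium variance tends to the free value
\begin{equation}
\mathrm{Tr}\,[MfM(1-f)]=\frac{tT}{2\pi}\langle X,X\rangle+o(t).
\end{equation}
Up to $o(t)$, this is also the variance of $A(0)$.

The observable $e^{-i\epsilon t}Me^{i\epsilon t}$ belongs to the window $-t<\tau<0$ and is the complex conjugate of $M$. The equilibrium state is real and stationary, so $\mathrm{Var}\,A(t)=\mathrm{Var}\,A(0)$. The triangle inequality for standard deviations now gives
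\begin{equation}
\mathrm{Var}[N_X(t)-N_X(0)]\le4\,\frac{tT}{2\pi}\langle X,X\rangle+o(t).
\end{equation}
With Eq.~(\ref{var}), this proves $\langle X,CX\rangle\le2\langle X,X\rangle$.

\section{\label{appkondo}Kondo limit}

In the scaling limit the screening channel is a chiral fermion, and its charge and spin separate.\cite{affleck} Let $i_\sigma(t)$ be its particle currents and $i_{c,s}=i_\uparrow\pm i_\downarrow$. Bosonization gives, with normal ordering understood,
\begin{equation}
N_{\epsilon^2}=\frac{4\pi^2}{3}\sum_\sigma\int dt\,i_\sigma^3
=\int dt\left[\frac{\pi^2}{3}i_c^3+2\pi\,i_c\,e_s\right],
\end{equation}
where $e_s=\pi i_s^2/2$ is the energy flux of the spin sector.

The current $i_c$ passes the impurity unchanged and is statistically independent of the spin sector. The incoming and outgoing $e_s$ differ by $\dot\theta$, where $\theta$ is the energy stored at the impurity, that is, the boundary part of the stress tensor.\cite{FK} Thus $N_{\epsilon^2}$ is lost at the rate $2\pi i_c\dot\theta$.

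The fluctuation spectra of $i_c$ and $\theta$ are
\begin{equation}
P_c(\omega)=\frac{\omega/\pi}{1-e^{-\omega/T}},\qquad
P_\theta(\omega)=\frac{2\chi''(\omega)}{1-e^{-\omega/T}} .
\end{equation}
The variance in Eq.~(\ref{var}) then grows at the rate $2\pi\int d\omega\,\omega^2P_c(-\omega)P_\theta(\omega)$, which gives Eq.~(\ref{lambda}). We shall use $\int_{-\infty}^\infty x^n\sinh^{-2}x\,dx=\pi^4/15$ and $\pi^6/21$ for $n=4$ and $6$.

For $T\gg T_K$ the exchange coupling is $2\pi\lambda\,\mathbf{S}\cdot\mathbf{J}$, where $\mathbf{S}$ is the impurity spin and $J^z=i_s/2$. The running coupling is $\lambda\simeq1/\ln(T/T_K)$. The operator $\theta$ is the beta function times the perturbing operator,\cite{FK} so up to a sign $\theta=2\pi\lambda^2\,\mathbf{S}\cdot\mathbf{J}$. Each component of $\mathbf{J}$ has the spectrum $P_c/4$, and $\mathbf{S}^2=3/4$. Hence
\begin{equation}
\chi''=\frac{3\pi}{8}\lambda^4\omega,\qquad \Lambda=\frac{4\pi^6}{5}\lambda^4T^4 .
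\label{high}
\end{equation}
As a check, Eq.~(\ref{sumrule}) gives the known $c_{\rm imp}=3\pi^2\lambda^4/4$. The underlying process is the impurity-mediated energy exchange of Kaminski and Glazman.\cite{KG}

For $T\ll T_K$ the leading irrelevant operator is $e_s$,\cite{affleck} and $\theta=\pi e_s/T_K$. The coefficient follows from $\langle e_s\rangle=\pi T^2/12$ and $c_{\rm imp}=\pi^2T/6T_K$. The spectrum of the free energy flux gives
\begin{equation}
\chi''=\frac{\pi\omega(\omega^2+4\pi^2T^2)}{48T_K^2},\qquad
\Lambda=\frac{32\pi^8}{105}\frac{T^6}{T_K^2}.
\label{low}
\end{equation}
Inserting Eqs.~(\ref{high}) and (\ref{low}) in Eq.~(\ref{factor}) gives Eq.~(\ref{asympt}).

Equation~(\ref{low}) can be checked without bosonization. In the local Fermi liquid,\cite{nozieres} electrons of opposite spin collide with amplitude $\mathcal{A}=1/4T_K$ between energy-normalized states. For spin-independent $X$, the golden rule and Eq.~(\ref{var}) give
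\begin{align}
\langle X,CX\rangle={}&\frac{2\pi^2\mathcal{A}^2}{T}\int d^4\epsilon\,
\delta(\epsilon_1+\epsilon_2-\epsilon_3-\epsilon_4)\,f_1f_2\nonumber\\
&\times(1-f_3)(1-f_4)(X_1+X_2-X_3-X_4)^2 .
\end{align}
Put $\epsilon_{1,3}=x\mp\omega/2$ and $\epsilon_{2,4}=y\pm\omega/2$. For $X=\epsilon^2$ the last factor is $4\omega^2(x-y)^2$. The weight $f_1(1-f_3)$ is even in $x$, with integral $\omega/(1-e^{-\omega/T})$ and variance $(\omega^2+4\pi^2T^2)/12$. The weight in $y$ follows by $\omega\to-\omega$. The result is $\Lambda=512\pi^8\mathcal{A}^2T^6/105$, in agreement with Eq.~(\ref{low}).

\section{\label{appopt}Derivation of equation (\ref{extremal})}

The functions $\mathcal{S}$, $u$ and $\Gamma$ can be chosen independently. The first is set by an energy filter between the leads. The other two specify the orbital to which the dot hops, expanded in scattering states. In the construction below, a trapped electron plays a role similar to that of a magnet on a helical edge.\cite{meng}

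Spin-down electrons are not transmitted, and $d_\downarrow$ is cut off from the leads. One spin-down electron is trapped in a finite cluster containing $d_\downarrow$. The cluster has levels $k\omega$, $k=1,\dots,K$, each with weight $1/K$ on the dot, so that $n_\downarrow=K^{-1}\sum_{kk'}|k\rangle\langle k'|$. We choose $\omega$ so that $(e_2-e_1)/\omega$ is a half-integer.

Any normalized spectral function of the noninteracting dot is produced by some hybridization, with bound states allowed in its gaps. For spin up we choose it so that, at $U=0$,
\begin{equation}
d_\uparrow=\sum_{i=1,2}\sqrt{z_i}\,(d_{i0}+d_{i1}),\qquad z_1+z_2=\tfrac12 .
\end{equation}
Here $d_{i\nu}$ is the end site of a semi-infinite chain with band center $e_i+\nu\omega$, hopping $\Delta_i$, and an extra potential $-\Delta_i$ on the end site. We then set $U$ by $\Delta_i=Uz_i/K$, taking $\Delta_1/\Delta_2=z_1/z_2$.

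Each lead has one channel. The filter reflects completely outside the four bands, and inside them we choose
\begin{equation}
\begin{array}{c|cccc}
(i,\nu)&(1,0)&(1,1)&(2,0)&(2,1)\\ \hline
\mathcal{T}_0&1&1&0&0\\
a&1&0&1&0\\
b&0&1&1&0
\end{array}
\label{table}
\end{equation}
In each band the dot couples only to the wave incident from one lead, and $b$ follows from $a$ and $\mathcal{T}_0$. Since $u$ is a common eigenvector of $P$ and $Q$, we have $Z=0$ and $\mathcal{T}=\mathcal{T}_0$. We now take three limits in turn.

First let $U/\omega\to0$ at fixed $K$ and $z_i$, so that the bands become narrow. In the frame rotating with the band centers and the cluster levels, the terms of $Un_\uparrow n_\downarrow$ oscillate at frequencies of at least $\omega/2$ and average out, except for
\begin{equation}
H_{\rm res}=\sum_i\Delta_i\left[n_{i0}+n_{i1}+(B\,d_{i1}^\dagger d_{i0}+\mathrm{H.c.})\right],
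\end{equation}
where $B=\sum_k|k-1\rangle\langle k|$. The first two terms cancel the end-site potentials.

Next let $K\to\infty$ with $K\omega/T\to0$. Away from $k=1$ and $k=K$, the operator $B$ is a unitary shift commuting with $H_{\rm res}$. It acts as a phase and can be gauged away. The two half-chains of each pair then form a uniform chain, which transmits perfectly. For $F=f+(-f')X$, the flux from the lower to the upper band of pair $i$ is $m_ix_i/2\pi$, where
\begin{equation}
m_i=-4\Delta_if'(e_i),\qquad x_i=X(e_i)-X(e_i+\omega).
\end{equation}

Each transfer lowers $k$ by one, so $k$ is a slowly diffusing variable with a distribution $p(k)$. The flux through pair $i$ at given $k$ is $(m_i/2\pi)(x_ip+T\partial_kp)$. The gradient term is fixed by the Einstein relation: $k$ plus the population of the upper bands is conserved, so $x_1=x_2=x$ with $p\propto e^{-xk/T}$ is an equilibrium state. The two ends of the range of $k$ contribute only at order $1/K$, because time reversal forbids a current there in local equilibrium.

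Since $k$ is bounded, the two fluxes must cancel in the steady state. This gives $T\partial_k\ln p=-(m_1x_1+m_2x_2)/(m_1+m_2)$, and hence
\begin{equation}
\langle Y,CX\rangle=\frac{m_1m_2}{m_1+m_2}\,(y_1-y_2)(x_1-x_2),
\end{equation}
with $y_i$ defined from $Y$ in the same way as $x_i$. This operator attains the upper bound in Eq.~(\ref{norm}).

In Eq.~(\ref{onsager}) the arguments of $C$ are $aX$ and $bY$. By Eq.~(\ref{table}), for $\omega\to0$ they give $x_1=X(e_1)$, $x_2=X(e_2)$, $y_1=-Y(e_1)$ and $y_2=Y(e_2)$. Finally let $z_1\to0$, so that $m_1/m_2\to0$. Then
\begin{align}
\frac{2\pi}{m_1}I(Y,X)\to{}&2Y(e_1)X(e_1)\nonumber\\
&+[Y(e_1)+Y(e_2)][X(e_2)-X(e_1)] .
\end{align}
Taking $X$ and $Y$ equal to $1$ or $\epsilon$ gives twice the matrix (\ref{extremal}).

\section{\label{apptri}Derivation of equation (\ref{triangle})}

We use the triangle of Ref.~\onlinecite{SBCP}, with its probe replaced by a Coulomb cycle of the kind introduced by S\'anchez and B\"uttiker.\cite{SB} The orbital $d_\uparrow$ and two noninteracting spin-up levels all have energy $\epsilon_\uparrow$. They form a triangle with hopping $t_0$ and $\phi=\pm\pi/2$. The two levels decay into $L$ and $R$, respectively, at the rate $\gamma_0$. A further contact from $d_\uparrow$ to $R$ is open only near $\epsilon_\uparrow+U$. Spin-down electrons tunnel only between the dot and $L$. All rates and $t_0$ are small compared with $T$ and with the separations of the transition energies, so the weak-coupling master equation applies.\cite{davies}

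The direct contacts drive the transitions
\begin{equation}
|0\rangle\leftrightarrow|{\downarrow}\rangle\leftrightarrow
|{\uparrow\downarrow}\rangle\leftrightarrow|{\uparrow}\rangle .
\end{equation}
Call the equilibrium probability fluxes on these three links $k_1$, $k_2$ and $k_3$. They belong to different energies and can be set independently. Let $\epsilon_\downarrow\to\infty$ at fixed $k_i$. Visits to the two middle states then become instantaneous.

A completed passage along the chain is a jump $d_\uparrow^\dagger$ or $d_\uparrow$, with equilibrium flux $k=(\sum_ik_i^{-1})^{-1}$. These jumps act as a third terminal with decay rate $k/[f(1-f)]$, where $f=f(\epsilon_\uparrow)$. We set this rate equal to $\gamma_0$.

Passages that return to their starting point dephase $d_\uparrow$ at the rate $(k_1-k)/(1-f)+(k_3-k)/f$. Choose $k_2\to\infty$, $k_1/k=1+\sqrt{(1-f)/f}$ and $k_3/k=1+\sqrt{f/(1-f)}$. The dephasing rate is then $\gamma_0/\cosh(\epsilon_\uparrow/2T)$. It vanishes for $|\epsilon_\uparrow|/T\to\infty$ at fixed $\epsilon_\uparrow/U$, and the master equation becomes that of a noninteracting triangle with three equal decay rates.

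The triangle has eigenvalues $\sqrt3\,t_0\,l$ with $l=0,\pm1$. Its conductances in the two cyclic directions are
\begin{align}
g_\pm&\propto\int d\epsilon\,\Big|\sum_{l}\frac{e^{\pm2\pi il/3}}{\epsilon-\sqrt3\,t_0l+i\gamma_0/2}\Big|^2\nonumber\\
&\propto\sum_{ll'}\frac{e^{\pm2\pi i(l-l')/3}}{1+iq(l-l')}
=\frac{6q^2(1+2q^2\pm\sqrt3\,q)}{(1+q^2)(1+4q^2)},
\end{align}
where $q=\sqrt3\,t_0/\gamma_0$. We let $g_+$ refer to the direction from $L$ to the third terminal; reversing the flux changes the sign of $q$. For $q^2=1/2$, the ratio $\rho=(g_--g_+)/(g_++g_-)$ has modulus $\sqrt{3/8}$.

A passage from $|0\rangle$ to $|{\uparrow}\rangle$ takes an electron from $L$ at $\epsilon_\downarrow$, takes one from $R$ at $\epsilon_\uparrow+U$, and returns one to $L$ at $\epsilon_\downarrow+U$. By detailed balance the potential of the third terminal is $x'=X(\epsilon_\downarrow)-X(\epsilon_\downarrow+U)$. Those of $L$ and $R$ are $x=X(\epsilon_\uparrow)$ and $0$. The same combinations $y'$ and $y$ of $Y$ weight the current out of $L$. Therefore
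\begin{equation}
I(Y,X)=(g_++g_-)(yx+y'x')-g_+y'x-g_-yx' .
\end{equation}
The pair $(x,x')$ equals $(1,0)$ for $X=1$ and $(\epsilon_\uparrow,-U)$ for $X=\epsilon$. Dividing by $g_++g_-$ gives Eq.~(\ref{triangle}).

\end{document}
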